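\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}
{\par\addvspace{0.3cm}\noindent{\rm Proof. }}
{\nopagebreak\mbox{}\hfill $\Box$\par\addvspace{0.25cm}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An elementary proof of Dyson's formula for the Fredholm determinant
of the sine kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the sine kernel operator $K_{2\al}$ on an interval of length
$2\al$ satisfies
$$
\left|\,\log\det(I-K_{2\al})+\frac{\al^2}{2}+\frac{\log\al}{4}
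-\frac{\log 2}{12}-3\zeta'(-1)\right|\le\frac{3}{\al}
\qquad\mbox{for all }\al>0.
$$
This contains Dyson's asymptotic formula, whose constant term was established
by Ehrhardt, by Krasovsky, and by Deift, Its, Krasovsky and Zhou. In place of
the operator theory or Riemann-Hilbert analysis of those proofs we use a
variance bound, one integration by parts, and the vanishing of a derivative
at a maximum.
\end{abstract}


\section{Introduction}

For $\al>0$ consider the operator
$$
(K_\al f)(x)=\int_0^\al\frac{\sin(x-y)}{\pi(x-y)}\,f(y)\,dy,
\qquad f\in L^2[0,\al].
$$
The subject of this paper is the formula
\begin{equation}\label{f.dyson}
\log\det(I-K_{2\al})=-\frac{\al^2}{2}-\frac{\log\al}{4}+C+o(1),
\qquad\al\to\infty,
\end{equation}
in which, with $\zeta$ the Riemann zeta function,
\begin{equation}\label{f.C}
C=\frac{\log 2}{12}+3\zeta'(-1).
\end{equation}
The first two terms were predicted by des Cloizeaux and Mehta \cite{dCM}.
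Dyson \cite{Dy} inferred the value of $C$ from Widom's theorem on Toeplitz
determinants for a circular arc \cite{W1}. Widom \cite{W2} proved the leading
term, and the work of Deift, Its and Zhou \cite{DIZ} gives (\ref{f.dyson})
with an unidentified constant.

We know of three proofs of (\ref{f.C}). Ehrhardt \cite{E1} factors
$e^{\al^2/2}\det(I-K_{2\al})$ into two operator determinants. This requires
invertibility, stability and trace norm results for Hankel operators with
discontinuous symbols, and the asymptotics of the two factors are the subject
of a separate paper by Basor and Ehrhardt \cite{BE}. Independently, Krasovsky
\cite{Kr} combined Widom's theorem with a Riemann-Hilbert analysis which is
uniform in the length of the arc. Deift, Its, Krasovsky and Zhou \cite{DIKZ}
then dispensed with Widom's theorem. Their proof still rests on a uniform
steepest descent analysis with Bessel parametrices and several correction
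terms. Both methods have been extended to the Bessel kernel \cite{E2,DKV}.

Here we derive (\ref{f.dyson}) and (\ref{f.C}), with the explicit error bound
$3/\al$, from a scalar differential inequality of first order. None of the
results just mentioned is used. Besides calculus and linear algebra we need
only the textbook facts listed in Section \ref{s2}.

In the language of random matrices, $\det(I-K_{2\al})$ is the bulk limit of
the gap probabilities of the Gaussian Unitary Ensemble \cite{Me,AGZ}. We will
estimate these probabilities for matrices of finite size and pass to the limit
at the end. The sources of the individual ideas are given in Section \ref{s3}.


\section{Notation}\label{s2}

By a weight we mean a measurable function $w\ge0$ on $\R$ which has finite
moments and is not almost everywhere zero. A weight on $\R_+=(0,\infty)$ is
extended by zero. With $\Delta(x)=\prod_{j<k}(x_k-x_j)$, Heine's formula
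\cite[Sec.~2.2]{Sz} for the Hankel determinant of $w$ reads
\begin{equation}\label{f.heine}
D_n[w]:=\det\left(\int_\R x^{j+k}w(x)\,dx\right)_{j,k=0}^{n-1}
=\frac1{n!}\int_{\R^n}\Delta(x)^2\prod_{j=1}^n w(x_j)\,dx.
\end{equation}
Once $n$ and $w$ are fixed, $\E$ and $\Var$ denote mean and variance with
respect to the probability density
$$
\varrho(x_1,\dots,x_n)=\frac{1}{n!\,D_n[w]}\,\Delta(x)^2\prod_{j=1}^n w(x_j).
$$
Let $\Pi_n$ be the space of real polynomials of degree less than $n$, and let
$Q_1,\dots,Q_n$ be any basis of $\Pi_n$ which is orthonormal in
$L^2(w\,dx)$. Changing from the monomials to this basis gives, for bounded
measurable $g$,
\begin{equation}\label{f.gram}
\E\prod_{j=1}^n g(x_j)=\frac{D_n[gw]}{D_n[w]}
=\det\Big(\langle gQ_j,Q_k\rangle\Big)_{j,k=1}^n.
\end{equation}

We need the Barnes function only at the integers, where
$G(n+1)=\prod_{k=0}^{n-1}k!$. The analogue of Stirling's formula for this
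product is \cite{Bar}
\begin{equation}\label{f.barnes}
\log G(n+1)=\frac{n^2}{2}\log n-\frac{3n^2}{4}+\frac n2\log(2\pi)
-\frac{\log n}{12}+\zeta'(-1)+o(1).
\end{equation}
The determinant $D_n[w]$ is the product of the squared norms of the first $n$
monic orthogonal polynomials. These are $k!^2$ for the Laguerre weight and
$\sqrt\pi\,2^{-k}k!$ for the Hermite weight \cite[Ch.~5]{Sz}. Writing $\chi_M$
for the indicator function of a set $M$, we thus have
\begin{equation}\label{f.values}
D_n[e^{-x}\chi_{\R_+}]=G(n+1)^2,\qquad
D_{2n}[e^{-x^2}]=(2\pi)^n\,2^{-2n^2}\,G(2n+1).
\end{equation}

The orthonormal Hermite functions are denoted by $\varphi_k$. They satisfy
\cite[Sec.~5.5]{Sz}
\begin{equation}\label{f.hermite}
\varphi_m''+(2m+1-x^2)\varphi_m=0,\qquad
\varphi_{2n}(0)^2=\frac{1}{4^n\sqrt\pi}\binom{2n}{n},\qquad
\varphi_{2n}'(0)=0.
\end{equation}
Since $\sqrt{2m}\,\varphi_{m-1}=\varphi_m'+x\varphi_m$, their
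Christoffel-Darboux formula takes the form
\begin{equation}\label{f.cd}
\sum_{k=0}^{m-1}\varphi_k(x)\varphi_k(y)
=\frac{\varphi_m(x)\varphi_m'(y)-\varphi_m'(x)\varphi_m(y)}{2(x-y)}
-\frac{\varphi_m(x)\varphi_m(y)}{2}.
\end{equation}
Finally, if continuous kernels on a compact interval converge uniformly, then
their Fredholm determinants converge. This follows by applying Hadamard's
inequality to the Fredholm series \cite[Sec.~3.4]{AGZ}.


\section{Outline of the proof}\label{s3}

Everything will be reduced to the integrals
\begin{equation}\label{f.Z}
Z_{n,a}(t)=\frac1{n!}\int_{\R_+^n}\Delta(x)^2
\prod_{j=1}^n(x_j+t)^a e^{-x_j}\,dx,\qquad t>0,\quad a=\pm\tfrac12.
\end{equation}
Up to an explicit constant, $e^{-2nt}Z_{n,-1/2}(t)Z_{n,1/2}(t)$ is the
probability that the Gaussian Unitary Ensemble of size $2n$ has no eigenvalue
in $[-\sqrt t,\sqrt t\,]$. For $t=\al^2/(4n)$ this probability tends to
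$\det(I-K_{2\al})$. On the other hand, the behavior of $Z_{n,a}(t)$ for fixed
$n$ and $t\to\infty$ can be read off from (\ref{f.Z}). To connect the two
regimes we need the logarithmic derivative of $Z_{n,a}$, with an error that is
integrable and uniform in $n$.

This derivative is $a/t$ times the mean of $X=\sum_j t/(x_j+t)$. An
integration by parts shows that the mean obeys a Riccati equation in $t$, whose
only unknown term is the variance of $X$. That term does not have to be
computed. It lies between $0$ and $1/4$ for every weight, and this crude bound
determines the mean accurately enough. Sections \ref{s41} and \ref{s42} contain
the variance bound and the Riccati equation, and Section \ref{s43} the resulting
estimate of $Z_{n,a}$. The limit $n\to\infty$ is taken in Section \ref{s5}.

Several of the ingredients are known. The plan of integrating a logarithmic
derivative from an end at which the finite determinant is explicit is that of
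\cite{DIKZ}, the closest of the earlier proofs. The leading exponential is
extracted by a change of variables in a Hankel determinant, as in \cite{E1};
for the shift in the Laguerre case see \cite{FH}. The splitting into two
Laguerre determinants is classical. Lyu, Chen and Fan \cite{LCF} used it to
recover $C$ from formal expansions and the Coulomb fluid approximation. Our
integration by parts is a loop equation (see \cite{FRW} for the Laguerre
weight), and closing a loop equation by a variance estimate is the method of
Johansson \cite{Jo}. Lemma \ref{l.var} is a linear fractional version of the
familiar bound of a variance by a recurrence coefficient; see \cite{PS},
\cite[Lemma~4.1]{Ha} and, for resolvents as test functions, \cite{BD}. The
comparison function in Proposition \ref{p.max} is the usual two-term WKB
approximation. What we add is the use of the loop equation at the singular
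point $-t$ of the weight, where it becomes a differential inequality in the
size of the gap, and the observation that this inequality alone yields the
constant.


\section{Auxiliary results}

Throughout this section $n\ge1$, $t>0$, and
$$
f(x)=\frac{t}{x+t},\qquad X=\sum_{j=1}^n f(x_j).
$$
Note that $0<f<1$ on $\R_+$.

\subsection{A bound for the variance}\label{s41}

\begin{lemma}\label{l.var}
For every weight $w$ on $\R_+$ we have $\Var X\le 1/4$.
\end{lemma}
\begin{proof}
The polynomials vanishing at $-t$ form a subspace of $\Pi_n$ of codimension
one. We may therefore choose the orthonormal basis so that
$Q_1(-t)=\dots=Q_{n-1}(-t)=0$. By (\ref{f.gram}) we have
$\E e^{\lambda X}=\det M(\lambda)$, where
$M(\lambda)=(\langle e^{\lambda f}Q_j,Q_k\rangle)_{j,k=1}^n$ and $M(0)=I$.
Differentiating the logarithm twice at $\lambda=0$ gives
\begin{align*}
\Var X&=\tr\big(M''(0)-M'(0)^2\big)\\
&=\sum_{j=1}^n\Big(\|fQ_j\|^2-\sum_{k=1}^n\langle fQ_j,Q_k\rangle^2\Big)
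=\sum_{j=1}^n\dist(fQ_j,\Pi_n)^2,
\end{align*}
with norms and distances taken in $L^2(w\,dx)$. For $j<n$ the function $fQ_j$
belongs to $\Pi_n$, so only the last term remains. It is at most
$\|fQ_n-\frac12Q_n\|^2\le\frac14$.
\end{proof}

\subsection{A Riccati equation for the mean}\label{s42}

For the rest of this section let $a=\pm1/2$ and $w(x)=(x+t)^ae^{-x}$ on $\R_+$,
so that $D_n[w]=Z_{n,a}(t)$. Put
$$
u(t)=\E X,\qquad v(t)=\Var X.
$$
A dot stands for the derivative $t\,\frac{d}{dt}$.

\begin{proposition}\label{p.ric}
We have $t\frac{d}{dt}\log Z_{n,a}=au$ and
\begin{equation}\label{f.ric}
a\dot u+u^2+tu-nt=-(1-a^2)v.
\end{equation}
Moreover, $0<u<n$, and $u=n+O(1/t)$ as $t\to\infty$ with $n$ fixed.
\end{proposition}
\begin{proof}
Locally uniformly in $t>0$, all integrands below are bounded by a polynomial
times $e^{-x_1-\dots-x_n}$, so we may differentiate under the integral sign.
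Put $Y=\sum_j f(x_j)(1-f(x_j))$. From $\dot w=afw$ we obtain the first
assertion and also $\dot\varrho=a(X-u)\varrho$. Since $\dot f=f(1-f)$, it
follows that
\begin{equation}\label{f.udot}
\dot u=\E Y+av.
\end{equation}

The function $g=t(1-f)$ is bounded on $\R_+$, vanishes at $0$, and satisfies
$$
\frac{g(x)-g(y)}{x-y}=f(x)f(y),\qquad g'=f^2,\qquad
\frac{gw'}{w}=af(1-f)-t(1-f),
$$
where primes denote derivatives in $x$. Consequently,
\begin{align*}
\sum_{j}\frac{\partial}{\partial x_j}\big(g(x_j)\varrho\big)
&=\bigg(\sum_j g'(x_j)+\sum_{j\ne k}\frac{g(x_j)-g(x_k)}{x_j-x_k}
+\sum_j\frac{gw'}{w}(x_j)\bigg)\varrho\\
&=\big(X^2+aY-t(n-X)\big)\varrho.
\end{align*}
The integral of the left hand side over $\R_+^n$ is zero because $g(0)=0$.
Hence
\begin{equation}\label{f.loop}
t(n-u)=u^2+v+a\,\E Y.
\end{equation}
Eliminating $\E Y$ by means of (\ref{f.udot}) gives (\ref{f.ric}). Finally, $X$
and $Y$ take values in $(0,n)$. Thus $0<u<n$, and the right hand side of
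(\ref{f.loop}) is a bounded function of $t$.
\end{proof}

\subsection{A uniform estimate for $Z_{n,a}$}\label{s43}

Define
$$
N=n+\frac a2,\qquad r(t)=\sqrt{t^2+4Nt},\qquad
\ell(t)=\frac{\dot r}{r}=\frac{t+2N}{t+4N}.
$$
Then
\begin{equation}\label{f.ell}
\frac12\le\ell\le1,\qquad 0\le\dot\ell=\frac{2Nt}{(t+4N)^2}\le\frac18.
\end{equation}
For fixed $n$ and $t\to\infty$ we have
\begin{equation}\label{f.inf}
r=t+2N+O(1/t),\qquad \ell=1+O(1/t).
\end{equation}

\begin{proposition}\label{p.max}
The function $\delta=2u+t-r+a\ell$ satisfies $|\delta(t)|\le3/\sqrt{4Nt}$ for
all $t>0$.
\end{proposition}
\begin{proof}
Write $\delta=p-q$ with $p=2u+t>0$ and $q=r-a\ell$. From (\ref{f.ric}) and from
$\dot r=r\ell$, respectively, we get
$$
2a\dot p+p^2=r^2-4(1-a^2)v,\qquad
2a\dot q+q^2=r^2+a^2(\ell^2-2\dot\ell).
$$
The difference of these equations is
\begin{equation}\label{f.delta}
2a\dot\delta+(p+q)\delta=-h,\qquad h=4(1-a^2)v+a^2(\ell^2-2\dot\ell).
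\end{equation}
By Lemma \ref{l.var} and (\ref{f.ell}) we have $0\le h\le1$.

As $t\to0$ the function $\delta$ stays bounded. As $t\to\infty$ both $p$ and
$q$ equal $t+2n+O(1/t)$, by Proposition \ref{p.ric} and (\ref{f.inf}).
Therefore $\sqrt t\,\delta(t)$ tends to zero at both ends of $\R_+$, and its
modulus attains a maximum at some $t_0>0$. It is enough to prove the assertion
at $t_0$.

At this point the derivative of $\sqrt t\,\delta$ vanishes, that is,
$2\dot\delta=-\delta$. Equation (\ref{f.delta}) turns into
$(p+r)\delta=a(1+\ell)\delta-h$, whence
\begin{equation}\label{f.key}
(p+r)|\delta|\le|\delta|+1.
\end{equation}
Since $|\delta|=|p-r+a\ell|\le p+r+\frac12$, this implies
$(|\delta|-\frac12)|\delta|\le|\delta|+1$ and so $|\delta|\le2$. Using
(\ref{f.key}) once more, we find
$\sqrt{4Nt_0}\,|\delta|\le r|\delta|\le3$.
\end{proof}

\begin{theorem}\label{t.Z}
For $a=\pm1/2$, all $n\ge1$ and all $t>0$,
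$$
\Big|\log Z_{n,a}(t)-2\log G(n+1)-F_{n,a}(t)\Big|\le\frac{3}{2\sqrt{4Nt}},
$$
where
$$
F_{n,a}(t)=aN\log\frac{r+t+2N}{2}+\frac a2\,(r-t-2N)-\frac{a^2}{2}\log r.
$$
\end{theorem}
\begin{proof}
Let $\eps(t)=\log Z_{n,a}(t)-2\log G(n+1)-F_{n,a}(t)$. Because
$dr/dt=(t+2N)/r$, the derivative of $\log(r+t+2N)$ is $1/r$. Thus
$$
\dot F_{n,a}=at\left(\frac Nr+\frac{t+2N}{2r}-\frac12\right)-\frac{a^2}{2}\,\ell
=\frac a2\,(r-t-a\ell),
$$
and Proposition \ref{p.ric} gives $\dot\eps=a\delta/2$.

Now let $t\to\infty$ with $n$ fixed. By dominated convergence in (\ref{f.Z})
and by (\ref{f.values}), $t^{-an}Z_{n,a}(t)\to G(n+1)^2$. By (\ref{f.inf}),
$$
F_{n,a}(t)=\Big(aN-\frac{a^2}{2}\Big)\log t+o(1)=an\log t+o(1).
$$
Hence $\eps(t)\to0$, and Proposition \ref{p.max} yields, for every $t>0$,
$$
|\eps(t)|\le\frac14\int_t^\infty|\delta(\tau)|\,\frac{d\tau}{\tau}
\le\frac{3}{4\sqrt{4N}}\int_t^\infty\frac{d\tau}{\tau^{3/2}}
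=\frac{3}{2\sqrt{4Nt}}.
$$
\end{proof}


\section{Proof of the asymptotic formula}\label{s5}

Fix $\al>0$ and set
$$
t_n=\frac{\al^2}{4n},\qquad
P_n=\frac{D_{2n}[e^{-x^2}\chi_{\{x^2>t_n\}}]}{D_{2n}[e^{-x^2}]}.
$$
The next two propositions are classical (see \cite{Me},
\cite[Thm.~3.1.1]{AGZ} and \cite[Sec.~2]{LCF}). We include their short proofs.

\begin{proposition}\label{p.limit}
We have $P_n\to\det(I-K_{2\al})$ as $n\to\infty$.
\end{proposition}
\begin{proof}
By (\ref{f.gram}), $P_n=\det(I-A)$, where $A$ is the matrix with entries
$\int_{x^2\le t_n}\varphi_j\varphi_k\,dx$, $0\le j,k<2n$. Equivalently, $P_n$
is the Fredholm determinant of the finite rank kernel (\ref{f.cd}), with
$m=2n$, on $[-\sqrt{t_n},\sqrt{t_n}\,]$. Dilating this interval to
$[-\al,\al]$ turns the kernel into
$$
\sqrt n\,\varphi_{2n}(0)^2
\left(\frac{\psi_n(x)\psi_n'(y)-\psi_n'(x)\psi_n(y)}{x-y}
-\frac{\psi_n(x)\psi_n(y)}{4n}\right),
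$$
where $\psi_n(x)=\varphi_{2n}\big(x/(2\sqrt n)\big)/\varphi_{2n}(0)$. From
(\ref{f.hermite}) we see that $\sqrt n\,\varphi_{2n}(0)^2\to1/\pi$ and
$$
\psi_n''+\Big(1+\frac1{4n}-\frac{x^2}{16n^2}\Big)\psi_n=0,\qquad
\psi_n(0)=1,\quad\psi_n'(0)=0.
$$
Solutions of a linear initial value problem depend continuously on the
coefficients, so $\psi_n\to\cos$ in $C^2[-\al,\al]$. The kernels therefore
converge uniformly to $\sin(x-y)/(\pi(x-y))$, and their Fredholm determinants
converge as well. The limiting kernel is translation invariant, so
$[-\al,\al]$ may be replaced by $[0,2\al]$.
\end{proof}

\begin{proposition}\label{p.split}
For every $t>0$,
$$
D_{2n}[e^{-x^2}\chi_{\{x^2>t\}}]=e^{-2nt}\,Z_{n,-1/2}(t)\,Z_{n,1/2}(t).
$$
\end{proposition}
\begin{proof}
The odd moments of the weight vanish, and its moment of order $2m$ equals
$\int_t^\infty y^{m-1/2}e^{-y}\,dy$. If we list the rows and columns of even
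index first, the moment matrix becomes block diagonal. The two blocks have the
determinants $D_n[y^ae^{-y}\chi_{(t,\infty)}]$ with $a=-1/2$ and $a=1/2$. The
substitution $y_j=x_j+t$ in (\ref{f.heine}) leaves $\Delta$ unchanged and shows
that these are equal to $e^{-nt}Z_{n,a}(t)$.
\end{proof}

It remains to insert the estimate of Theorem \ref{t.Z}.

\begin{theorem}\label{t.main}
Let $C=\frac{1}{12}\log 2+3\zeta'(-1)$. Then for every $\al>0$,
$$
\left|\,\log\det(I-K_{2\al})+\frac{\al^2}{2}+\frac{\log\al}{4}-C\,\right|
\le\frac3\al.
$$
In particular, the asymptotic formula (\ref{f.dyson}) holds with the constant
(\ref{f.C}).
\end{theorem}
\begin{proof}
All limits in this proof are for $n\to\infty$ with $\al$ fixed. At $t=t_n$ we
have $2nt=\al^2/2$, $4Nt\to\al^2$ and $r\to\al$. Proposition \ref{p.split} and
Theorem \ref{t.Z} give
\begin{equation}\label{f.sum}
\log P_n=-\frac{\al^2}{2}+\log\frac{G(n+1)^4}{D_{2n}[e^{-x^2}]}
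+F_{n,-1/2}(t_n)+F_{n,1/2}(t_n)+\eps_n
\end{equation}
with $\limsup|\eps_n|\le3/\al$.

By (\ref{f.barnes}),
$$
4\log G(n+1)-\log G(2n+1)=n\log(2\pi)-2n^2\log2-\frac{\log n}{4}+C+o(1),
$$
so that (\ref{f.values}) implies
\begin{equation}\label{f.const}
\log\frac{G(n+1)^4}{D_{2n}[e^{-x^2}]}=-\frac{\log n}{4}+C+o(1).
\end{equation}

Since $N\log\big(1+\frac{r+t_n}{2N}\big)\to\al/2$, we also have
$$
F_{n,a}(t_n)=a(N\log N-N)+a\al-\frac{\log\al}{8}+o(1).
$$
Here $N=n\pm1/4$ for $a=\pm1/2$. In the sum of the two cases the terms $a\al$
cancel, and
\begin{align}
F_{n,-1/2}(t_n)+F_{n,1/2}(t_n)
&=\frac12\int_{n-1/4}^{n+1/4}\log x\,dx-\frac{\log\al}{4}+o(1)\nonumber\\
&=\frac{\log n}{4}-\frac{\log\al}{4}+o(1).\label{f.F}
\end{align}
Substituting (\ref{f.const}) and (\ref{f.F}) into (\ref{f.sum}), we arrive at
$$
\limsup_{n\to\infty}
\left|\,\log P_n+\frac{\al^2}{2}+\frac{\log\al}{4}-C\,\right|\le\frac3\al.
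$$
In particular $P_n$ is bounded away from zero, and the theorem follows from
Proposition \ref{p.limit}.
\end{proof}


\end{document}
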